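\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}

\title[Profinite groups with metabelian centralisers]{Profinite groups with metabelian centralisers: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shumyatsky and Thillaisundaram proved that a profinite group whose non-trivial elements have metabelian centralisers has an open subgroup that is either pro-$p$ or soluble of derived length at most 4. We give a short proof, based on Sylow theory, coprime action and two classical theorems of Burnside and It\^o. It does not depend on the classification of finite simple groups, on the Feit--Thompson theorem, or on any bound for the Fitting height.
\end{abstract}
\maketitle

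\section{Introduction}

A condition on the centralisers of non-trivial elements can be very restrictive for a profinite group that is not virtually pro-$p$. Shumyatsky, Zalesskii and Zapata~\cite{SZZ} showed that such a group is virtually abelian if these centralisers are abelian. Results of the same type were then obtained by Shumyatsky for pronilpotent centralisers~\cite{S1} and for centralisers of bounded rank~\cite{S2}.

This note concerns $\textup{CA}_2$-groups, that is, groups in which every non-trivial element has a metabelian centraliser. We give a new proof of the main theorem of Shumyatsky and Thillaisundaram~\cite[Theorem~1.1]{ST}.

\begin{theorem}\label{thm:main}
Every profinite $\textup{CA}_2$-group has an open subgroup that is either a pro-$p$ group for some prime $p$, or soluble of derived length at most 4.
\end{theorem}

The proof in~\cite{ST} first bounds the Fitting height of the prosoluble subgroups. For this it uses system normalisers and two theorems on finite soluble groups, one of which is a result of Casolo and Jabara on groups with soluble centralisers; see \cite[Lemmas~2.6 and~2.7]{ST}. A theorem of Khukhro and Shumyatsky~\cite{KS}, which depends on the classification of finite simple groups, then bounds the non-soluble length. Results of Wilson~\cite{Wilson} turn this bound into a finite normal series, and the semisimple factors of the series are handled with the Feit--Thompson and Baer--Suzuki theorems.

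None of these tools is needed here. Our starting point is that if $Z\ne1$ is a characteristic subgroup of a Sylow subgroup of an open normal subgroup $N$ of a $\textup{CA}_2$-group $G$, then the metabelian group $C_G(Z)$ is normal modulo $N$, by the Frattini argument. Letting $N$ shrink, we obtain metabelian normal subgroups of $G$ itself. In this way we show that, unless $G$ is virtually pro-$p$, some open subgroup has a non-trivial abelian normal subgroup. One such subgroup is enough to finish the proof, and solubility does not have to be established beforehand.

Several ingredients come from earlier work, and are proved again below. Lemma~\ref{lem:fixed} is a form of \cite[Lemma~2.4]{ST}, which goes back to \cite[Lemma~3.1]{S2}. It is applied to the normaliser of a Sylow subgroup of an open normal subgroup already in the proof of \cite[Theorem~1.2]{S2}; for a related use of the Frattini argument see \cite[Section~6]{Reid}. The chain of subgroups in Lemma~\ref{lem:primes} is a rudimentary version of the towers used in the study of Fitting heights, as in~\cite{Turull}. The commutator calculation in Lemma~\ref{lem:fitting} appears in \cite[Lemma~3.3]{ST}, and the final division into two cases, with It\^o's theorem in the second, follows \cite[Theorem~3.4]{ST}.

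\medskip

\noindent\textit{Notation.} By a subgroup of a profinite group we mean a closed subgroup, and generation is meant topologically. We write $\pi(G)$ for the set of primes dividing the supernatural order $|G|$, and $F(G)$ for the largest pronilpotent normal subgroup of $G$. Abelian groups count as metabelian. We refer to~\cite{RZ} for profinite Sylow theory.

\medskip

\noindent\textit{Organisation.} Section~\ref{sec:prelim} contains the standard results that we quote and two short lemmas on $\textup{CA}_2$-groups. The abelian normal subgroup is found in Section~\ref{sec:normal}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be a normal subgroup of a profinite group $G$. A Sylow subgroup of $G$ meets $K$ in a Sylow subgroup of $K$. If $S$ is a Sylow subgroup of $K$, the Frattini argument gives $G=KN_G(S)$, so the Sylow subgroups of $N_G(S)$ map onto Sylow subgroups of $G/K$.

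We also recall that a $p'$-subgroup of a finite quotient of $G$ is the image of a pro-$p'$ subgroup of $G$. Indeed, if $A$ is a minimal subgroup mapping onto it, then the kernel of this map lies in the Frattini subgroup $\Phi(A)$ by \cite[Lemma~2.8.15]{RZ}, and $\pi(A)=\pi(A/\Phi(A))$.

The following facts on coprime action are in \cite[Chapters~3, 4 and~6]{Isaacs} for finite groups, and the first three extend to profinite groups by taking inverse limits. Because of the solubility assumption, they do not require the Feit--Thompson theorem.

\begin{lemma}\label{lem:coprime}
Let $A$ and $B$ be subgroups of coprime orders in a profinite group, at least one of them prosoluble, and suppose that $A$ normalises $B$.
\begin{enumerate}
\item[\textup{(i)}] If $K$ is an $A$-invariant normal subgroup of $B$, then $C_{B/K}(A)=C_B(A)K/K$.
\item[\textup{(ii)}] If $B$ is abelian, then $B=[B,A]\times C_B(A)$.
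\item[\textup{(iii)}] For each prime $q$, some Sylow $q$-subgroup of $B$ is normalised by $A$.
\item[\textup{(iv)}] If $A$ and $B$ are finite, $A$ is abelian and non-cyclic, and $B\ne1$, then $C_B(a)\ne1$ for some non-trivial $a\in A$.
\end{enumerate}
\end{lemma}

Next we state the theorems of Burnside \cite[Theorem~5.13]{Isaacs} and It\^o~\cite{Ito}.

\begin{lemma}\label{lem:classical}
Let $H$ be a finite group.
\begin{enumerate}
\item[\textup{(i)}] If a Sylow $r$-subgroup of $H$ is central in its normaliser, then $H$ has a normal $r$-complement.
\item[\textup{(ii)}] If $H$ is a product of two abelian subgroups, then $H$ is metabelian.
\end{enumerate}
\end{lemma}

In the two remaining lemmas we use that a subgroup of $G$ is metabelian as soon as its image in $G/N$ is metabelian for all sufficiently small open normal subgroups $N$.

\begin{lemma}\label{lem:fixed}
Let $G$ be a profinite $\textup{CA}_2$-group, and let $B\ne1$ be a pro-$p$ subgroup normalised by a pro-$p'$ subgroup $A$.
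\begin{enumerate}
\item[\textup{(i)}] If $N$ is an open normal subgroup of $G$ not containing $B$, then $A\cap N$ centralises a non-trivial element of $B$. In particular $A$ is virtually metabelian.
\item[\textup{(ii)}] If $A$ is infinite, then $B$ is metabelian.
\end{enumerate}
\end{lemma}

\begin{proof}
For every open normal subgroup $N$ of $G$ we have $[B,A\cap N]\le B\cap N$, so Lemma~\ref{lem:coprime}(i) gives $B=C_B(A\cap N)(B\cap N)$. This proves (i). If $A$ is infinite, then $A\cap N\ne1$, and the same equality shows that $BN/N$ is metabelian. This proves~(ii).
\end{proof}

\begin{lemma}\label{lem:frattini}
Let $G$ be a profinite $\textup{CA}_2$-group.
\begin{enumerate}
\item[\textup{(i)}] If $N$ is an open normal subgroup of $G$ and $Z$ is a non-trivial characteristic subgroup of a Sylow subgroup of $N$, then $C_G(Z)N/N$ is a metabelian normal subgroup of $G/N$.
\item[\textup{(ii)}] Let $x\in G$. If for every sufficiently small $N$ there is such a subgroup $Z$ centralised by $x$, then the normal closure of $x$ in $G$ is metabelian.
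\end{enumerate}
\end{lemma}

\begin{proof}
The Frattini argument gives $G=NN_G(Z)$, and $C_G(Z)$ is a metabelian normal subgroup of $N_G(Z)$. This proves (i). In (ii), it follows that the normal closure of $x$ has metabelian image in $G/N$ for every sufficiently small $N$.
\end{proof}

\section{Groups without abelian normal subgroups}\label{sec:normal}

The aim of this section is the following special case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:normal}
Let $G$ be a profinite $\textup{CA}_2$-group in which no open subgroup has a non-trivial abelian normal subgroup. Then $G$ is virtually pro-$p$ for some prime $p$.
\end{theorem}

Throughout the section $G$ satisfies these hypotheses. They pass to open subgroups, and they imply that $G$ has no non-trivial metabelian normal subgroup. Hence only $x=1$ can satisfy the condition in Lemma~\ref{lem:frattini}(ii).

\begin{lemma}\label{lem:sylow}
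There is at most one prime for which the Sylow subgroups of $G$ are infinite.
\end{lemma}

\begin{proof}
We first show that an infinite Sylow subgroup $P$ of $G$ cannot be metabelian. Suppose that it is. If $P\cap N$ is abelian for some open normal subgroup $N$, we replace $G$ and $P$ by $N$ and $P\cap N$. So we may assume that either $P$ is abelian, or $(P\cap N)'\ne1$ for every $N$. In the first case $P$ centralises $P\cap N\ne1$ for every $N$. In the second case the non-trivial abelian group $P'$ centralises $(P\cap N)'$ for every $N$. Both cases contradict Lemma~\ref{lem:frattini}(ii).

Now suppose that $G$ has an infinite Sylow $p$-subgroup $P$ and an infinite Sylow $q$-subgroup $Q$, where $p\ne q$. As $Q$ is not metabelian, there is an open normal subgroup $N$ such that $QN/N$ is not metabelian. Let $A$ be a Sylow $q$-subgroup of $N_G(P\cap N)$. It maps onto a Sylow $q$-subgroup of $G/N$, so it is not metabelian either. Therefore $Z(A)=1$, and the pro-$q$ group $A$ must be infinite. By Lemma~\ref{lem:fixed}(ii), the infinite Sylow subgroup $P\cap N$ of $N$ is metabelian. This contradicts the first paragraph, applied to $N$.
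\end{proof}

\begin{lemma}\label{lem:primes}
The set $\pi(G)$ is finite.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:sylow}, the set $\pi$ of odd primes in $\pi(G)$ for which the Sylow subgroups of $G$ are finite is an infinite set. We claim the following.
\begin{itemize}
\item[$(*)$] If $H$ is a finite soluble $\pi$-subgroup of $G$ and $1\ne h\in H$, then $H$ normalises a finite elementary abelian $\pi$-subgroup $W$, of order coprime to $|H|$, such that $[W,h]\ne1$.
\end{itemize}
Indeed, every sufficiently small open normal subgroup $N$ has order coprime to $|H|$. For each such $N$, choose $q\in\pi$ not dividing $|G:N|$. Then $q\in\pi(N)$, and by Lemma~\ref{lem:coprime}(iii) the group $H$ normalises a Sylow $q$-subgroup $S$ of $N$, which is finite and non-trivial. The elements of order dividing $q$ in $Z(S)$ form a non-trivial characteristic subgroup $W_N$ of $S$. By Lemma~\ref{lem:frattini}(ii), the element $h$ does not centralise all the subgroups $W_N$. This proves $(*)$. Note that $HW$ is again a finite soluble $\pi$-subgroup.

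We apply $(*)$ four times. Take a non-trivial $\pi$-element $a$ of prime order. There is an elementary abelian subgroup $W_1$, normalised by $a$, with $[W_1,a]\ne1$. Next, there is an elementary abelian subgroup $E$, normalised by $\langle a\rangle W_1$ and of order coprime to $|\langle a\rangle W_1|$, that is not centralised by $[W_1,a]$. We view $E$ as a vector space and extend scalars to an algebraic closure. Then $W_1$ acts diagonally, and $a$ permutes the characters of $W_1$ that occur. If there were at most two of them, then $a$, being of odd order, would fix each, and $[W_1,a]$ would act trivially. Hence $E$ has rank at least 3.

Applying $(*)$ to $E$, we obtain a subgroup $W_2$ on which $E$ acts non-trivially. By Maschke's theorem $W_2$ contains an irreducible $E$-submodule $X$ with $[X,E]=X\ne1$. The group $E/C_E(X)$ is cyclic, so $C_E(X)$ is not cyclic.

Finally, applying $(*)$ to $EX$ and a non-trivial element of $X$, we obtain a subgroup $W_3$ with $U:=[W_3,X]\ne1$. The subgroup $U$ is $EX$-invariant, and $C_U(X)=1$ by Lemma~\ref{lem:coprime}(ii). By Lemma~\ref{lem:coprime}(iv), there is a non-trivial $e\in C_E(X)$ with $Y:=C_U(e)\ne1$. Since $X$ centralises $e$, it normalises $Y$, and $C_Y(X)=1$ gives $[Y,X]=Y$. Now $C_G(e)$ contains $E$, $X$ and $Y$. Thus $X=[X,E]$ and $Y=[Y,X]$ both lie in the abelian group $C_G(e)'$, and so $Y=[Y,X]=1$, a contradiction.
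\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Choose one Sylow subgroup of $G$ for each prime in $\pi(G)$. By Lemmas~\ref{lem:sylow} and~\ref{lem:primes}, there are finitely many of them and at most one is infinite. An open normal subgroup meeting the finite ones trivially is a pro-$p$ group for some $p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We need two more lemmas. The first shows what an abelian normal subgroup provides.

\begin{lemma}\label{lem:fitting}
Let $G$ be a profinite $\textup{CA}_2$-group, let $V$ be an abelian normal pro-$p$ subgroup, and let $N$ be an open normal subgroup not containing $V$. Then $A'\le F(G)$ for every pro-$p'$ subgroup $A$ of $N$.
\end{lemma}

\begin{proof}
Put $K:=C_G(V)$ and $L:=AK$. By Lemma~\ref{lem:fixed}(i), the group $A$ centralises a non-trivial element of $V$. So does $L$, and hence $L'$ is abelian. Both $[V,A']$ and $A'$ lie in $L'$, so they commute, and Lemma~\ref{lem:coprime}(ii) gives $[V,A']=1$. Thus $L/K$ is abelian, and $L'$ is an abelian normal subgroup of $K$. As $K$ is normal in $G$, we obtain $A'\le L'\le F(K)\le F(G)$.
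\end{proof}

\begin{lemma}\label{lem:two}
Let $p$ and $q$ be distinct primes, and let $H$ be a finite group whose $p'$-subgroups and $q'$-subgroups are all abelian. Then $H$ is metabelian.
\end{lemma}

\begin{proof}
Let $R$ be a Sylow $r$-subgroup of $H$, where $r\notin\{p,q\}$. For every prime $s$, an $\{r,s\}$-subgroup of $H$ is a $p'$-group or a $q'$-group, and so is abelian. Hence $R$ is centralised by every Sylow subgroup of $N_H(R)$, and by Lemma~\ref{lem:classical}(i) there is a normal $r$-complement $K$ in $H$. For each $s$, the group $R$ normalises, and therefore centralises, a Sylow $s$-subgroup of $K$. Thus $R\le Z(H)$. It follows that $H=Z(H)PQ$, where $P$ is a Sylow $p$-subgroup and $Q$ is a Sylow $q$-subgroup. Since $Z(H)P$ and $Q$ are abelian, Lemma~\ref{lem:classical}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a profinite $\textup{CA}_2$-group that is not virtually pro-$p$ for any prime $p$. By Theorem~\ref{thm:normal}, after passing to an open subgroup we may assume that $G$ has an abelian normal subgroup $V\ne1$. Replacing $V$ by one of its Sylow subgroups, we may take it to be pro-$p$ for some prime $p$. Put $F:=F(G)$, so that $V\le F$.

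Suppose first that $F$ is a pro-$p$ group. By Lemma~\ref{lem:fitting}, after passing to an open subgroup once more we may assume that every pro-$p'$ subgroup of $G$ is abelian. Let $R$ be the subgroup generated by all Sylow $r$-subgroups of $G$ with $r\ne p$. Then $R$ is normal and $G/R$ is pro-$p$.

We claim that $R$ is metabelian. An arbitrary open normal subgroup $N$ of $G$ has a Sylow $q$-subgroup $Q\ne1$ for some $q\ne p$. If $S$ is a Sylow $r$-subgroup of $N_G(Q)$ with $r\ne p$, then $QS$ is pro-$p'$, so $S$ centralises $Q$. Hence $C_G(Q)N/N$ contains a Sylow $r$-subgroup of $G/N$ for every $r\ne p$. By Lemma~\ref{lem:frattini}(i) it is normal and metabelian. So it contains $RN/N$, and the claim follows.

Now let $T$ be a non-trivial Sylow subgroup of $R$ for a prime other than $p$, and let $P$ be a Sylow $p$-subgroup of $N_G(T)$. Then $G=RP$ by the Frattini argument. By Lemma~\ref{lem:fixed}(i), the group $P$ has an open metabelian subgroup $P_0$. Thus $RP_0$ is an open subgroup of derived length at most 4.

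Suppose next that $\pi(F)$ contains a prime $q\ne p$. Then $F$ is a direct product of two non-trivial groups, each of which centralises the other, so $F$ is metabelian. The last non-trivial term of the derived series of the Sylow $q$-subgroup of $F$ is an abelian normal pro-$q$ subgroup $W$ of $G$. Choose an open normal subgroup $N$ of $G$ containing neither $V$ nor $W$, and let $H$ be a finite quotient of $N/(N\cap F)$. Every $p'$-subgroup of $H$ is the image of a pro-$p'$ subgroup of $N$, and so is abelian by Lemma~\ref{lem:fitting}. Using $W$ in place of $V$, we see that every $q'$-subgroup of $H$ is abelian too. By Lemma~\ref{lem:two}, the group $H$ is metabelian. Hence $N/(N\cap F)$ is metabelian, and $N$ has derived length at most 4.
\end{proof}

\end{document}
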